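\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\TT{{\mathbb T}}
\newcommand\M{{\bf M}}
\newcommand\sq{^{\otimes 2}}
\newcommand\ve{\varepsilon}

\begin{document}
\title{Tight Wavelet Frames with Gaussian Decay\\ on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\M$ be a smooth compact Riemannian manifold. Needlets are exactly tight frames, but do not decay exponentially; the Mexican needlets of Geller and Mayeli have Gaussian decay, but are only nearly tight. We show that the two properties can be had together. Every $\M$ carries a tight frame of $C^\infty$ wavelets, of bounded redundancy, all of whose derivatives have Gaussian decay, uniformly in the scale. In fact any positive rate of decay may be prescribed. The frame may be taken arbitrarily close to a set of samples of any given continuous ${\cal S}$-wavelet. In particular, Mexican needlets become exactly tight after an arbitrarily small perturbation with Gaussian decay. The result is sharp in two respects: prescribed decay cannot be replaced by compact support at the scale of the wavelet, and tight frames cannot be replaced by orthonormal bases. On the torus, redundancy $1+\ve$ suffices.\\

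\noindent{\footnotesize Keywords and phrases: {\em Tight Frames, Wavelets, Needlets, Mexican Hat, Splines, Manifolds, Uncertainty Principle.}\\
AMS Classification: 42C40, 42C15, 41A15, 58J35.}
\end{abstract}

{\bf Table of Contents}
\begin{itemize}
\item Section \ref{intro}: Introduction and Historical Comments
\item Section \ref{prelim}: Preliminaries on Manifolds
\item Section \ref{splines}: Splines on Manifolds
\item Section \ref{absorb}: Absorbing Errors
\item Section \ref{decay}: Tight Frames with Prescribed Decay
\item Section \ref{discrete}: Discretizing Continuous ${\cal S}$-Wavelets
\item Section \ref{obstr}: Two Obstructions
\item Section \ref{tech}: A Technical Lemma
\end{itemize}

\section{Introduction}\label{intro}

Let $\M$ be a smooth, compact, connected Riemannian manifold of dimension $n$, without boundary. Write $d$ for its distance, $\mu$ for its measure, $\Delta\ge0$ for its Laplacian, and $P$ for the projection onto the constants. All functions will be real-valued. Say $0\ne f\in{\cal S}(\RR^+)$, with $f(0)=0$, and let $K_t(x,y)$ be the kernel of $f(t^2\Delta)$. After normalizing $f$, one has the Calder\'on formula
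\begin{equation}\label{cald}
\int_0^\infty\!\!\int_\M |\langle F,K_t(x,\cdot)\rangle|^2\,d\mu(x)\frac{dt}{t}=\|(I-P)F\|_2^2 .
\end{equation}
Geller and Mayeli \cite{gm1} proved that, for all $p,p',A$ and all $t>0$,
\begin{equation}\label{swav}
|\nabla_x^p\nabla_y^{p'}K_t(x,y)|\le C_{p,p',A}\,t^{-n-p-p'}(1+d(x,y)/t)^{-A}.
\end{equation}
Any smooth kernel satisfying (\ref{cald}) and (\ref{swav}), with integral zero in each space variable, is called by them a {\em continuous ${\cal S}$-wavelet}.

In applications, the integral in (\ref{cald}) has to be replaced by a sum, and \cite{gm1} compares two ways of doing this on the sphere. If $f$ has compact support away from $0$, exact cubature gives the {\em needlets} of Narcowich, Petrushev and Ward \cite{npw}, which are a tight frame. If $f(s)=s^le^{-s}$, one gets the {\em Mexican needlets} \cite{gm2}. These have Gaussian decay, which is valuable when part of the data is missing, but they are only nearly tight.

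The model case of the real line suggests that one has to choose. A function whose Fourier transform vanishes near $0$ cannot decay exponentially. Nor can an orthonormal wavelet in the Schwartz class (\cite{battle}, \cite{daub}, \cite{dh}), because all of its moments vanish. The known tight wavelet frames follow the same pattern: they have exponential decay and limited smoothness, or else unlimited smoothness and less than exponential decay.

Our aim is to show that, for frames of bounded redundancy, no such choice is necessary. We first fix the terminology. For $j,p\ge0$ put
\[
\|\varphi\|_{j,p}=\sum_{i\le p}2^{-j(i+n/2)}\|\nabla^i\varphi\|_\infty .
\]
A {\em profile} is a nonincreasing function $\omega:[0,\infty)\to(0,1]$, such as $e^{-\rho^2}$. Put
\[
\|\varphi\|^{\omega,x}_{j,p}=\sup_{y\in\M}\ \frac{1}{\omega(2^jd(x,y))}\sum_{i\le p}2^{-j(i+n/2)}|\nabla^i\varphi(y)| .
\]

\begin{definition}
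A {\em system} is a family of continuous functions $\psi_i$ of integral zero, each of which is given a {\em level} $j_i\in\{0,1,2,\ldots\}$ and a {\em center} $x_i\in\M$. We say that it
\begin{itemize}
\item has {\em density} at most $R$, if each ball of radius $2^{-j}$ contains the centers of at most $R$ members of level $j$;
\item has {\em width} at most $L$, if each $\psi_i$ vanishes outside $B(x_i,L2^{-j_i})$;
\item is {\em $\omega$-localized}, if $\sup_i\|\psi_i\|^{\omega,x_i}_{j_i,p}<\infty$ for every $p$;
\item is {\em tight}, if $\sum_i|\langle F,\psi_i\rangle|^2=\|(I-P)F\|_2^2$ for all $F\in L^2(\M)$.
\end{itemize}
\end{definition}

Thus a tight system, together with a constant function, is a Parseval frame of $L^2(\M)$. Our first main result is:\\

\noindent{\bf Theorem \ref{exist}} {\em There is an $R$, depending only on $\M$, such that for every profile $\omega$ there is a tight, $\omega$-localized system of density at most $R$.}\\

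One can also make the frame resemble any continuous wavelet one likes. For the Mexican hat, Theorem \ref{cts} reads as follows.\\

\noindent{\bf Theorem \ref{cts}} (Mexican hat case) {\em Let $f(s)$ be the normalized multiple of $s^le^{-s}$, and let $r\ge0$. There is an $\alpha>0$ such that, for every $\ve>0$, there is a tight, $e^{-\rho^2}$-localized system of finite density with the following property. Each member of level $j\ge1$ is of the form $\sqrt{w_i}\,\psi_i$, where $w_i\asymp2^{-jn}$ and, for some $t_i\in[2^{-j},2^{1-j})$,
\[
|\nabla_y^p(\psi_i(y)-K_{t_i}(x_i,y))|\le\ve\,2^{j(n+p)}e^{-\alpha4^jd(x_i,y)^2}\qquad(p\le r).
\]}

These results cannot be pushed to compact support, nor to bases. In the next two statements, no invariance under translations or dilations is assumed.\\

\noindent{\bf Theorem \ref{nocompact}} {\em If a tight system of density at most $R$ and width at most $L$ $(R,L\ge1)$ consists of $C^{2m}$ functions, then $\binom{m+n}{n}\le CRL^n$, where $C$ depends only on $\M$.}\\

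\noindent{\bf Theorem \ref{nobasis}} {\em If $a>0$, no tight, $e^{-a\rho}$-localized system of finite density is orthonormal.}\\

On the torus, the last obstruction disappears as soon as one allows a proportion $\ve$ of extra elements (Corollary \ref{torus}).

Here is the idea of the construction. Take a tight system of splines, and smooth its members, using a single smoothing operator for a long block of consecutive levels. The resulting error in the frame operator telescopes. What survives comes only from the ends of the blocks, so it is very small and has bounded local rank. We show that such an error can be absorbed exactly, by adding functions whose norms are as small as we please, while their density and width stay bounded (Proposition \ref{smooth}). We repeat this infinitely often, with increasing smoothness. The total density becomes infinite, in accordance with Theorem \ref{nocompact}. However, a sufficiently small function may be counted at a much finer level than its own without violating any prescribed profile, and doing so makes the density finite again.

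We should say what is not claimed. We give no bound on how the constants for $\nabla^p$ grow with $p$; in particular, we do not know whether a tight frame of bounded redundancy can have Gaussian decay in frequency as well as in space. Our wavelets are guaranteed only one vanishing moment. Finally, the theorems are existence statements, and we have not tried to obtain constants of practical size.

\subsection{Historical comments}

Tight and nearly tight frames on manifolds have been constructed by several groups. In alphabetical order:
\begin{itemize}
\item Bownik, Dziedziul and Kamont \cite{bdk} transfer Euclidean wavelets to Parseval frames on any Riemannian manifold. They use Daubechies wavelets, which have finite smoothness, or Meyer wavelets, which do not decay exponentially.
\item Coulhon, Kerkyacharian and Petrushev \cite{ckp} construct band-limited frames on Dirichlet spaces. Dekel, Kerkyacharian, Kyriazis and Petrushev \cite{dkkp} perturb these to obtain compactly supported frames; their perturbation does not produce tight frames.
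\item Geller and Mayeli \cite{gm2} prove that fine enough samples of $K_t$ form a nearly tight frame. For recent work on nearly tight systems, see Wu and Zhuang \cite{wz}.
\item Geller and Pesenson \cite{gp} extend tight band-limited needlets to compact homogeneous manifolds.
\item Ivanov, Petrushev and Xu \cite{ipx} improve the decay of needlets to sub-exponential.
\end{itemize}
As far as we know, no tight frame of bounded redundancy combining uniform $C^\infty$ bounds with exponential decay was known, even on the circle.

The following work on the line and the interval is related to our methods.
\begin{itemize}
\item Chui, He and St\"ockler \cite{chs} obtain tight spline frames by factoring the difference of two consecutive approximation operators; see also Ron and Shen \cite{rs}. Lemma \ref{edges}(a) is an instance of this, for operators of Durrmeyer type.
\item Cohen and Dyn \cite{cd}, and Han and Shen \cite{hs}, construct nonstationary $C^\infty$ wavelets and tight frames with compact support. Their supports grow without bound relative to the scale, so there is no conflict with Theorem \ref{nocompact}.
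\item Coifman, Jones and Semmes \cite{cjs} use Haar bases adapted to a given function. Lemma \ref{haar} is a simple version of that device.
\item Daubechies and Lagarias \cite{dl} show that a compactly supported refinable function with finite mask is never $C^\infty$. Theorem \ref{nocompact} may be regarded as a counterpart in which no refinement equation is assumed. The proof of Theorem \ref{nobasis} ends with the classical moment argument (\cite{battle}, \cite{daub}).
\end{itemize}

\section{Preliminaries on Manifolds}\label{prelim}

We identify operators with their kernels, and write $\varphi\sq$ for the kernel $\varphi(x)\varphi(y)$. Infinite sums of kernels are understood as quadratic forms on $L^2$. So a system is tight when $\sum\psi_i\sq=I-P$. We shall use the following elementary facts.

\begin{itemize}
\item {\em $\mu(B(x,\rho))\asymp\rho^n$ for $0<\rho\le1$.}

Hence, for each $j\ge0$, we may fix a partition of $\M$ into Borel sets of diameter at most $2^{-j}$ and measure $\asymp2^{-jn}$. We call them the {\em cells} of level $j$. A ball of radius $A2^{-j}$, $A\ge1$, meets at most $CA^n$ of them.

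\item {\em $\M$ may be regarded as a smooth submanifold of some $\RR^N$.}

We fix such an embedding. The Euclidean distance is then comparable to $d$, and there is a smooth retraction $\pi$ of a neighborhood of $\M$ onto $\M$.

\item {\em Suppose that $|G_j|\le A2^{jn}$, that $G_j(x,y)=0$ for $d(x,y)>A2^{-j}$, and that $\int G_j(x,y)d\mu(y)=1$. Then $G_j\to I$ strongly on $L^2$.}

Indeed, the $G_j$ are uniformly bounded by Schur's test, and $G_jF\to F$ uniformly if $F$ is continuous.

\item {\em Suppose that $2^{-ji}\|\nabla^i\varphi\|_\infty\le A$ for $i\le2m+n$, and that $0<2^{jn}\|\varphi\|_1\le A$. Then}
\begin{equation}\label{interp}
\|\varphi\|_{j,m}\le C_{A,m}\|\varphi\|_1^{1/2}.
\end{equation}
To see this, let $b=2^{jn}\|\varphi\|_1$. Taylor's formula on balls of radius $h2^{-j}$ gives $2^{-ji}\|\nabla^i\varphi\|_\infty\le C(h^{-i-n}b+h^{2m+n-i}A)$ for $0<h\le1$. Take $h=(b/A)^{1/(2m+2n)}$.

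\item {\em Let $(\psi_i)$ be a tight system of finite density and width at most $L$, and set}
\begin{equation}\label{PiJ}
\Pi_J=P+\sum_{j_i\le J}\psi_i\sq .
\end{equation}
{\em Then $\Pi_J1=1$, and $\Pi_J(x,y)=0$ whenever $d(x,y)>L2^{-J}$.}

The second statement holds because $\Pi_J$ has a continuous kernel, and equals $I-\sum_{j_i>J}\psi_i\sq$.
\end{itemize}

\section{Splines on Manifolds}\label{splines}

In this section and the next, $m\ge1$ is fixed, and constants depend only on $\M$ and $m$. Put $q=2m+n+2$. Let $B$ be the tensor product B-spline of order $q$ on $\RR^N$ (see \cite{deboor}). It is of class $C^{q-2}$, it is positive on $(0,q)^N$ and zero elsewhere, and its integer translates sum to $1$. Also $B(y)=\sum_z a(z)B(2y-z)$, where $a(z)=\prod_\nu2^{1-q}\binom{q}{z_\nu}$ is positive exactly for $z\in\{0,\ldots,q\}^N$.

For $j\ge0$, consider those functions $B(2^jy-z)$, $z\in\ZZ^N$, which do not vanish identically on $\M$. We denote their restrictions to $\M$ by $\phi_l$, $l\in\Lambda_j$, and their span by $V_j$. They need not be linearly independent. Let $\Lambda_{-1}$ consist of one index, for the function $1$. For $j\ge0$ and $k\in\Lambda_{j-1}$ we then have
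\begin{equation}\label{refine}
\phi_k=\sum_{l\in\Lambda_j}a_{kl}\phi_l,\qquad a_{kl}\ge0,\qquad\sum_{k\in\Lambda_{j-1}}a_{kl}=1,
\end{equation}
and the nonzero $a_{kl}$ are bounded below. Put
\[
v_l=\int\phi_l\,d\mu,\qquad\hat\phi_l=\phi_l/v_l,
\]
and let $x_l$ be a point where $\phi_l$ is largest. Always $v_l\le C2^{-jn}$, but $v_l$ can be much smaller. Call $l$ {\em heavy} if $\phi_l(x_l)\ge q^{-N}$; then $v_l\asymp2^{-jn}$. At each point of $\M$, some $\phi_l$, $l\in\Lambda_j$, is at least $q^{-N}$.

An {\em edge} of level $j$ is a pair $e=(k,l)\in\Lambda_{j-1}\times\Lambda_j$ with $a_{kl}>0$. We give it the center $x_l$, and put
\[
u_e=\sqrt{a_{kl}v_l}\,(\hat\phi_l-\hat\phi_k)\in V_j .
\]

\begin{lemma}\label{edges}
(a) The $u_e$ form a tight system of density and width at most $C$, and $\|u_e\|_{j,m}\le C$ if $e$ has level $j$.\\
(b) Suppose $j\ge1$, $l,l'\in\Lambda_j$, $l'$ is heavy, and $d(x_l,x_{l'})\le A2^{-j}$ with $A\ge1$. Then
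\[
2^{jn/2}v_l(\hat\phi_l-\hat\phi_{l'})=\sum_ec_eu_e,\qquad\sum_e|c_e|\le CA,
\]
where the edges have level $j$ and centers in $B(x_l,CA2^{-j})$.
\end{lemma}
\begin{proof}
(a) The bounds on density and width are clear. By (\ref{interp}), $\|\phi_l/\sqrt{v_l}\|_{j,m}\le C$. Since $a_{kl}v_l\le\min(v_k,v_l)$, the bound for $u_e$ follows. Let $H_j=\sum_{l\in\Lambda_j}v_l\hat\phi_l\sq$. By (\ref{refine}), $\sum_la_{kl}v_l=v_k$ and $\sum_la_{kl}v_l\hat\phi_l=v_k\hat\phi_k$. Expanding the squares, we find that the sum of $u_e\sq$ over the edges of level $j$ is $H_j-H_{j-1}$. Since $H_{-1}=P$ and $H_j\to I$, the system is tight.

(b) Suppose first that $\phi_l\phi_{l'}\not\equiv0$. The corresponding $z,z'\in\ZZ^N$ differ by at most $q-1$ in each coordinate. So each interval $[\max(z_\nu,z'_\nu)-q,\ \min(z_\nu,z'_\nu)]$ contains an even integer. This means that there is a $k$ with $a_{kl},a_{kl'}>0$, and then
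\begin{equation}\label{step}
\hat\phi_l-\hat\phi_{l'}=(a_{kl}v_l)^{-1/2}u_{(k,l)}-(a_{kl'}v_{l'})^{-1/2}u_{(k,l')} .
\end{equation}
In general, choose points $x_l=y_0,y_1,\ldots,y_s=x_{l'}$ along a shortest geodesic, with $1\le s\le CA$, at spacing at most $c2^{-j}$. Put $l_0=l$, $l_s=l'$, and for $0<i<s$ choose $l_i$ with $\phi_{l_i}(y_i)\ge q^{-N}$. If $c$ is small, $\phi_{l_i}$ and $\phi_{l_{i+1}}$ are both positive at $y_i$. Apply (\ref{step}) to each consecutive pair. All the $l_i$ except perhaps $l_0$ are heavy, so $v_l\le Cv_{l_i}$ and $2^{jn/2}v_lv_{l_i}^{-1/2}\le C$. This proves (b).
\end{proof}

We also need smoothing operators which have high accuracy, and which preserve both constants and integrals.

\begin{lemma}\label{quasi}
There is a $j_0$ such that, for $j\ge j_0$, there are linear functionals $\gamma_l$ $(l\in\Lambda_j)$, given by signed measures, with the following properties. Put $S_jF=\sum_l\gamma_l(F)\phi_l$.
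\begin{itemize}
\item[(i)] $\gamma_l$ has total variation at most $C$, and is supported in $B(x_l,C2^{-j})$. Moreover $\gamma_l(1)=1$ and $\sum_lv_l\gamma_l(F)=\int F\,d\mu$.
\item[(ii)] If $0\le J\le j$ and $i\le p\le m$, then $\|F-S_jF\|_{J,i}\le C2^{-(j-J)(p-i)}\|F\|_{J,p}$.
\item[(iii)] For $j'\ge j$, write $S_jF=\sum_{l\in\Lambda_{j'}}\gamma^j_l(F)\phi_l$, by iterating $(\ref{refine})$. Then the $\gamma_l^j$ also satisfy (i), and for $0\le J\le j$, $p\le m$,
\[
|\gamma_l^j(F)-\gamma_l(F)|\le C2^{Jn/2-(j-J)p}\|F\|_{J,p}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
The translates of $B$ which do not vanish on $(0,1)^N$ are linearly independent there. So there is a bounded $g$, supported in $[0,1]^N$, with $\int g(y)B(y-z)dy=\delta_{z,0}$. Put
\[
\lambda_{j,z}(G)=2^{jN}\int G(y)g(2^jy-z)dy,\qquad{\cal I}_jG=\sum_z\lambda_{j,z}(G)B(2^j\cdot-z).
\]
The operator ${\cal I}_j$ is local, and reproduces splines of level $j$, hence polynomials of degree less than $q$. Take $G=F\circ\pi$. If $j\ge j_0$, Taylor's formula shows that, within distance $C2^{-j}$ of $\M$,
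\begin{equation}\label{taylor}
|\nabla^i(G-{\cal I}_jG)|\le C2^{-j(p-i)}2^{J(p+n/2)}\|F\|_{J,p}.
\end{equation}
If $l$ corresponds to $(j,z)$, define
\[
\gamma_l(F)=\lambda_{j,z}(G)+\langle F-{\cal I}_jG,\hat\phi_l\rangle .
\]
Since $\sum_lv_l\hat\phi_l=1$ and $\sum_lv_l\lambda_{j,z}(G)=\int_\M{\cal I}_jG\,d\mu$, (i) holds. The second term of $\gamma_l(F)$ is bounded by the right side of (\ref{taylor}) with $i=0$. This and (\ref{taylor}) give (ii).

Each $\gamma_l^j$ is a convex combination of nearby functionals $\gamma_k$, $k\in\Lambda_j$, and $\sum_lv_l\gamma_l^j(F)=\int S_jF\,d\mu$. So (i) holds for the $\gamma^j_l$. If $l$ corresponds to $(j',z')$, the first terms of the $\gamma_k$ combine to give $\lambda_{j',z'}({\cal I}_jG)$. By (\ref{taylor}), this differs from $\lambda_{j',z'}(G)$ by no more than the amount allowed in (iii). All the second terms are also of that size.
\end{proof}

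If $G$ is a kernel, $S_j^{(2)}G$ will denote the result of applying $S_j$ in both variables.

\section{Absorbing Errors}\label{absorb}

We now show that a small local error, plus a small multiple of $I-P$, is a sum of squares of wavelets. The essential point is that the density and width of these wavelets do not depend on $\sigma$, as long as $\beta$, $D$ and $L$ remain bounded.

\begin{lemma}\label{absorblem}
Let $\sigma\ge1$ and $D\ge1$ be integers, and let $L\ge1$, $\delta>0$. Let ${\cal J}$ be a set of nonnegative integers with at most $\beta$ elements in any interval $[a,a+\sigma]$, where $\beta\ge1$. For $J\in{\cal J}$, let
\[
E_J=\sum_{k,l\in\Lambda_{J+\sigma}}b_{kl}\,\phi_k\otimes\phi_l,
\]
where:
\begin{itemize}
\item[(i)] $b_{kl}=b_{lk}$, and $\sum_lb_{kl}v_l=0$;
\item[(ii)] $|b_{kl}|\le\delta2^{Jn}$, and $b_{kl}=0$ if $d(x_k,x_l)>L2^{-J}$;
\item[(iii)] if $Q,Q'$ are cells of level $J$, the matrix $(b_{kl})_{x_k\in Q,\,x_l\in Q'}$ has rank at most $D$.
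\end{itemize}
Then, for some $0<\kappa\le C\delta DL^{2n+2}2^{\sigma(n+2)}$, there is a system $(h_\nu)$, of density at most $C\beta DL^{2n}$ and width at most $CL$, such that
\[
\sum_\nu h_\nu\sq=\kappa(I-P)+\sum_{J\in{\cal J}}E_J .
\]
Each member $h$ of level $j$ lies in $V_{j+\sigma}$, and $\|h\|_{j,p}\le C\sqrt\kappa\,2^{\sigma(p+n/2)}$ for $p\le m$.
\end{lemma}
\begin{proof}
Fix $J\in{\cal J}$, and put $j=J+\sigma$. We first express $E_J$ through the edges of level $j$. For each cell $Q$ of level $J$, choose a heavy index $l(Q)\in\Lambda_j$ whose function is nonzero somewhere on $Q$. If $x_k\in Q$, put $\vartheta_k=\hat\phi_{l(Q)}$ and $\theta_k=\hat\phi_k-\vartheta_k$. The matrix $(b_{kl}v_kv_l)$ is symmetric, with zero row sums. Therefore
\begin{equation}\label{center}
E_J=\sum_{k,l}b_{kl}v_kv_l\Big[\theta_k\otimes\theta_l+\theta_k\otimes(\vartheta_l-\vartheta_k)+(\vartheta_k-\vartheta_l)\otimes\theta_l-\tfrac12(\vartheta_k-\vartheta_l)\sq\Big].
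\end{equation}
Consider the pairs $\tau=(Q,Q')$ for which the matrix in (iii) is nonzero. Let ${\cal E}_\tau$ be the set of edges of level $j$ with centers within $C_1L2^{-J}$ of $Q$, where $C_1$ is a large constant. Apply Lemma \ref{edges}(b), with $A=CL2^\sigma$, to each of
\[
v_k\theta_k,\qquad v_l\theta_l,\qquad v_k(\vartheta_k-\vartheta_l),\qquad v_l(\vartheta_k-\vartheta_l).
\]
(For the last two, note that $v_k$ and $v_l$ are at most $C$ times the mass of a heavy index.) The part of (\ref{center}) with $x_k\in Q$, $x_l\in Q'$ then takes the form
\[
\sum_{e,e'\in{\cal E}_\tau}X_{ee'}\,u_e\otimes u_{e'} .
\]
The first term in the bracket contributes rank at most $D$ to $X$. Each of the others contributes rank at most one, since $\vartheta_k$ and $\vartheta_l$ depend only on $Q$ and $Q'$. There are at most $C2^{2\sigma n}$ pairs $(k,l)$, so
\[
\sum_{e,e'}|X_{ee'}|\le C\,\delta2^{Jn}\cdot2^{2\sigma n}\cdot2^{-jn}(L2^\sigma)^2=C\delta L^22^{\sigma(n+2)}=:\lambda .
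\]
As $E_J$ is symmetric, we may replace each $X$ by its symmetric part. Write $u(c)=\sum_ec_eu_e$, and $D'=2D+6$. Diagonalizing, we obtain
\[
E_J=\sum_\tau\sum_{i=1}^{D'}\lambda_{\tau i}\,u(c_{\tau i})\sq,\qquad|\lambda_{\tau i}|\le\lambda,
\]
with unit vectors $c_{\tau i}\in\RR^{{\cal E}_\tau}$. Each edge lies in at most $Z=CL^{2n}$ of the sets ${\cal E}_\tau$. Put $\kappa=ZD'\lambda$, and let $U_j$ be the sum of $u_e\sq$ over the edges of level $j$. Then
\begin{equation}\label{split}
\kappa U_j+E_J=\sum_{\tau,i}\Big[\lambda\sum_{e\in{\cal E}_\tau}u_e\sq+\lambda_{\tau i}\,u(c_{\tau i})\sq\Big]+\sum_e\kappa_eu_e\sq,\qquad0\le\kappa_e\le\kappa .
\end{equation}
If $c_{\tau i}$ is completed to an orthonormal basis by vectors $c'$, the bracket equals
\[
(\lambda+\lambda_{\tau i})\,u(c_{\tau i})\sq+\lambda\sum_{c'}u(c')\sq .
\]
This is a sum of squares. It remains to choose the $c'$ with suitable supports.

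For $J\le j'\le j$, partition ${\cal E}_\tau$ according to which half-open dyadic cube of $\RR^N$, of side $2^{-j'}$, contains the center of the edge. These partitions, with ${\cal E}_\tau$ as root and single edges as leaves, form a tree. The root has at most $CL^n$ children, and every other node has at most $C$. Choose the $c'$ by Lemma \ref{haar}. If $c'$ is attached to a cube of side $2^{-j'}$, give $u(c')$ the level $j'$, and as center that of any edge in this node. Give the remaining $u(c')$, and $u(c_{\tau i})$, the level $J$ and a center in $Q$.

Let $(h_\nu)$ consist of all the functions whose squares occur in (\ref{split}), for all $J\in{\cal J}$, together with the functions $\sqrt\kappa\,u_e$ for the edges whose level is not in ${\cal J}+\sigma$. Since $-\kappa U_j\le E_J\le\kappa U_j$ and $\sum_{j\ge0}U_j=I-P$, all the series converge, and the desired identity holds.

The width is at most $CL$. At most $\beta$ values of $J$ contribute to a given level $j'$. For each of them, a ball of radius $2^{-j'}$ meets at most $C$ cubes, each of which occurs for at most $CL^{2n}$ pairs $\tau$. The roots contribute at most $CL^n\cdot D'\cdot CL^n$ more centers to that ball. This gives the bound on the density. Finally, the $u_e$ of level $j$ have bounded overlap, so $\|u(c)\|_{j,p}\le C$ for a unit vector $c$. Hence $\|u(c)\|_{j',p}\le C2^{\sigma(p+n/2)}$.
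\end{proof}

\section{Tight Frames with Prescribed Decay}\label{decay}

\begin{definition}
A tight system $(\psi_i)$ is {\em tame of order $m$} if it has finite density and width, if $\sup_i\|\psi_i\|_{j_i,m}<\infty$, and if there is a $D$ as follows: for all $J$ and $x$, the restrictions to $B(x,2^{-J})$ of the members of level at most $J$ span a space of dimension at most $D$.
\end{definition}

The last condition holds if, for some fixed $\sigma$, each $\psi_i$ lies in $V_{j_i+\sigma}$. In particular, by Lemma \ref{edges}, there are tame systems of every order.

The next proposition raises the order of a tame system. Note that $A$ is chosen before $\ve$.

\begin{proposition}\label{smooth}
Let $r\ge0$ and $m\ge m_0\ge4r+4n+5$, and let $(\psi_i)$ be tame of order $m_0$. Then there is an $A\ge1$ such that, for every $\ve>0$, there is a tame system $(\psi'_i)\cup(h_\nu)$ of order $m$ with these properties:
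\begin{itemize}
\item[(a)] $\psi_i'$ has the level and center of $\psi_i$, its support lies within $\ve2^{-j_i}$ of that of $\psi_i$, and $\|\psi_i'-\psi_i\|_{j_i,r}\le\ve$;
\item[(b)] $(h_\nu)$ has density and width at most $A$, and $\|h_\nu\|_{j_\nu,r}\le\ve$.
\end{itemize}
\end{proposition}
\begin{proof}
We use the splines of Section \ref{splines} for this $m$. Let $s\ge j_0$ be a large integer. Constants may depend on $(\psi_i)$ and $m$, but not on $s$. Put ${\cal J}=\{0,s,2s,\ldots\}$, let $J(i)$ be the least element of ${\cal J}$ with $J(i)\ge j_i$, and set
\[
\varphi_i=S_{J(i)+s}\psi_i\in V_{j_i+2s}.
\]
By Lemma \ref{quasi}, $\varphi_i$ has integral zero, its support lies within $C2^{-j_i-s}$ of that of $\psi_i$, and $\|\varphi_i-\psi_i\|_{j_i,r}\le C2^{-s}$. With $\Pi_J$ as in (\ref{PiJ}), put
\[
E_J=S^{(2)}_{J+2s}\Pi_J-S^{(2)}_{J+s}\Pi_J\qquad(J\in{\cal J}).
\]
Since $S_j1=1$, induction on $J\in{\cal J}$ gives
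\[
P+\sum_{j_i\le J}\varphi_i\sq+\sum_{J'\in{\cal J},\ J'<J}E_{J'}=S^{(2)}_{J+s}\Pi_J .
\]
Summing a geometric series, we have $|\nabla_x^p\Pi_J(x,y)|\le C2^{J(n+p)}$ for $p\le m_0$. By the facts in Section \ref{prelim}, $S^{(2)}_{J+s}\Pi_J\to I$. Thus
\begin{equation}\label{tele}
\sum_i\varphi_i\sq+\sum_{J\in{\cal J}}E_J=I-P .
\end{equation}

We check the hypotheses of Lemma \ref{absorblem}, with $\sigma=2s$ and $\beta=3$. For $k,l\in\Lambda_{J+2s}$, the coefficients of $E_J$ are
\[
b_{kl}=(\gamma_k\otimes\gamma_l-\gamma^{J+s}_k\otimes\gamma^{J+s}_l)\,\Pi_J .
\]
They are symmetric. By Lemma \ref{quasi}(i) and $\Pi_J1=1$, we have $\sum_lb_{kl}v_l=1-1=0$. They vanish if $d(x_k,x_l)>C2^{-J}$, because $\Pi_J$ has range $C2^{-J}$. By Lemma \ref{quasi}(iii), used in one variable at a time, $|b_{kl}|\le C2^{-sm_0}2^{Jn}$. Lastly, if $x_k$ lies in a cell $Q$ of level $J$, then $\gamma_k$ and $\gamma_k^{J+s}$ are supported within $C2^{-J}$ of $Q$. On that set the functions $\Pi_J(\cdot,y)$ span a space of dimension at most $C$, by tameness. So hypothesis (iii) holds with $D=C$.

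The lemma now yields $\kappa\le C2^{s(2n+4-m_0)}$, and a system $(h_\nu)$ whose density and width are bounded independently of $s$. Moreover
\[
\|h_\nu\|_{j_\nu,r}\le C2^{s(n+2-m_0/2)}2^{s(2r+n)}\le C2^{-s/2}.
\]
By (\ref{tele}), $\sum\varphi_i\sq+\sum h_\nu\sq=(1+\kappa)(I-P)$. Divide all these functions by $\sqrt{1+\kappa}$. For fixed $s$, a member of level $j$ lies in $V_{j+2s}$ and has $\|\cdot\|_{j,m}\le C_s$. So the new system is tame of order $m$. If $s$ is large, (a) and (b) hold.
\end{proof}

We now iterate.

\begin{theorem}\label{perturb}
Let $r\ge0$, and let $(\psi_i)$ be tame of order $4r+4n+5$. For every profile $\omega$ and every $\ve>0$, there is a tight, $\omega$-localized system $(\psi_i')\cup(h_\nu)$ such that:
\begin{itemize}
\item[(a)] $\psi_i'$ has the level and center of $\psi_i$, and $\|\psi_i'-\psi_i\|^{\omega,x_i}_{j_i,r}\le\ve$;
\item[(b)] $\|h_\nu\|^{\omega,x_\nu}_{j_\nu,r}\le\ve$;
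\item[(c)] there are at most $\ve2^{jn}$ of the $h_\nu$ of level $j$, and their centers are $2^{-j}$-separated.
\end{itemize}
\end{theorem}
\begin{proof}
Let $L$ be the width of $\Psi_0=(\psi_i)$, and let $\eta>0$ be small. For $c=0,1,2,\ldots$, put $r_c=r+c$ and $m_c=4r_c+4n+5$. Suppose that $\Psi_c$ is tame of order $m_c$. Apply Proposition \ref{smooth} with $(r_c,m_c,m_{c+1})$ in place of $(r,m_0,m)$, and let $A_c$ be the constant it provides. Choose an integer $t_c\ge2$, larger than the preceding ones, with
\[
A_c2^{-t_cn}\le\eta2^{-c},
\]
and put $A'_c=(A_c+2)2^{t_c}$. Only now do we choose the tolerance $\ve_c$. We require
\begin{equation}\label{tol}
\ve_0\le\tfrac12\min\{1,\ \ve\,\omega(L+1)\},\qquad\ve_c\le\tfrac12\ve_{c-1}\ \ (c\ge1),\qquad\ve_c\le\tfrac12\ve\,\omega(A_c'),
\end{equation}
and one further smallness condition, given below. Let $\Psi_{c+1}$ be the resulting system. We say that the functions added at this step, and their later modifications, are of {\em generation} $c$.

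{\em The limit.} Each member converges in $C^\infty$ as $c\to\infty$. The limit $\psi_i'$ of $\psi_i$ vanishes outside $B(x_i,(L+1)2^{-j_i})$, and $\|\psi_i'-\psi_i\|_{j_i,r}\le2\ve_0$. This gives (a). The limits of generation $c$ have width at most $A_c+1$, and those of level $j$ have $\|\cdot\|_{j,r_c}\le2\ve_c$. Also, for each $p$, the norms $\|\cdot\|_{j,p}$ are bounded on the $\psi'_i$, and on any one generation. Indeed, they are bounded on $\Psi_{c'}$ once $r_{c'}\ge p$, and all later changes add at most $2\ve_{c'}$.

{\em Tightness.} If $\varphi$ has integral zero and is supported in a ball of radius $L'2^{-j}$, then
\[
|\langle F,\varphi\rangle|\le CL'^{\,n+1}2^{-j(1+n/2)}\|\varphi\|_{j,0}\|\nabla F\|_\infty .
\]
So, for $F\in C^1$, the coefficient sequences of $F$ with respect to $\Psi_c$ and $\Psi_{c+1}$ (extended by zero) differ in $\ell^2$ by at most $C_c\ve_c\|\nabla F\|_\infty$. Here $C_c$ depends only on $\Psi_c$ and $A_c$. Our further condition is $C_c\ve_c\le2^{-c}$. The sequences then converge in $\ell^2$, so the limit system satisfies the tightness identity for $F\in C^1$. By Fatou's lemma and density, it does so for all $F\in L^2$.

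{\em New levels and centers.} Let $X_j$ be a maximal $2^{-j}$-separated subset of $\M$. We treat the generations in increasing order. To a function of generation $c$, with level $j$ and center $x$, we give the new level $j+t_c$. As its new center we take a point of $X_{j+t_c}\cap B(x,2^{-j})$ which has not yet been used at that level.

To see that such a point exists, note that the set in question has at least $c_02^{t_cn}$ points, where $c_0>0$ depends only on $\M$. A function of generation $c'\le c$ which occupies one of them had level $j+t_c-t_{c'}\ge j$, and center within $2^{1-j}$ of $x$. The number of such functions is at most
\[
\sum_{c'\le c}CA_{c'}2^{(t_c-t_{c'})n}\le2C\eta\,2^{t_cn},
\]
which is less than $c_02^{t_cn}$ if $\eta$ is small. In the same way, at most $2C\eta2^{jn}$ functions receive the level $j$. This gives (c).

Finally, a function $h$ of generation $c$ vanishes at distances greater than $A_c'2^{-(j+t_c)}$ from its new center $x'$. Hence
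\[
\|h\|^{\omega,x'}_{j+t_c,\,p}\le\|h\|_{j,p}/\omega(A_c').
\]
By (\ref{tol}), this is at most $\ve$ when $p\le r_c$, which gives (b). For a given $p$, only finitely many generations have $r_c<p$, and the right side is bounded on each of them. So the system is $\omega$-localized.
\end{proof}

\begin{theorem}\label{exist}
There is an $R$, depending only on $\M$, such that for every profile $\omega$ there is a tight, $\omega$-localized system of density at most $R$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{perturb}, with $r=0$, to the system of Lemma \ref{edges} for $m=4n+5$. By (c), the density increases by at most a constant depending on $\M$.
\end{proof}

\begin{corollary}\label{torus}
On $\TT^n$, for every profile $\omega$ and every $\ve>0$, there is a tight, $\omega$-localized system of finite density which, for each $J$, has at most $(1+\ve)2^{Jn}$ members of level less than $J$. Apart from at most $\ve2^{jn}$ members at each level $j$, it is an $\ve$-perturbation, in the sense of Theorem \ref{perturb}(a), of an orthonormal Daubechies basis.
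\end{corollary}
\begin{proof}
The periodized tensor product Daubechies wavelets of class $C^m$ \cite{daub} are an orthonormal basis of $(I-P)L^2(\TT^n)$, with $2^{Jn}-1$ members of level less than $J$. They are tame of order $m$, since those of level at most $J$ are combinations of the scaling functions of level $J+1$. Apply Theorem \ref{perturb}.
\end{proof}

\begin{remark}{\em
If $\omega(\rho)\le(1+\rho)^{-n-2}$, these frames give an exact discrete form of the H\"older characterization in \cite{gm1}. For $0<\alpha<1$, a function $F\in L^2$ is H\"older continuous with exponent $\alpha$ if and only if $|\langle F,\psi_i\rangle|\le C2^{-j_i(\alpha+n/2)}$. Necessity follows from $\int\psi_i\,d\mu=0$. Conversely, $F-PF$ is the sum of the functions $F_j=\sum_{j_i=j}\langle F,\psi_i\rangle\psi_i$, and these satisfy $\|F_j\|_\infty\le C2^{-j\alpha}$, $\|\nabla F_j\|_\infty\le C2^{j(1-\alpha)}$.}
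\end{remark}

\section{Discretizing Continuous ${\cal S}$-Wavelets}\label{discrete}

Let $K_t$ be any continuous ${\cal S}$-wavelet, normalized as in (\ref{cald}), and write $K_{t,x}=K_t(x,\cdot)$. We say that $K_t$ is {\em of Gaussian type} if, for each $p$, there are $C,a>0$ with
\[
|\nabla_y^pK_t(x,y)|\le Ct^{-n-p}e^{-a\,d(x,y)^2/t^2}\qquad(0<t\le1).
\]
The kernel of $(t^2\Delta)^le^{-t^2\Delta}$, $l\ge1$, is a continuous ${\cal S}$-wavelet by \cite[Theorem 5.3]{gm1}. It is of Gaussian type, by the standard Gaussian bounds for all derivatives of the heat kernel \cite{cly}.

\begin{theorem}\label{cts}
Let $r\ge0$, and let $\Omega(\rho)=(1+\rho)^{-A}$ with $A\ge1$. If $K_t$ is of Gaussian type, one may instead take $\Omega(\rho)=e^{-\alpha\rho^2}$, for any $\alpha>0$ which is small enough in terms of $K$ and $r$. Then, for every profile $\omega$ and every $\ve>0$, there is a tight, $\omega$-localized system of finite density with the following property. Each member of level $j\ge1$, with center $x_i$, is of the form $\sqrt{w_i}\,\psi_i$, where $w_i\asymp2^{-jn}$ and, for some $t_i\in[2^{-j},2^{1-j})$,
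\[
|\nabla_y^p(\psi_i(y)-K_{t_i}(x_i,y))|\le\ve\,2^{j(n+p)}\,\Omega(2^jd(x_i,y))\qquad(p\le r).
\]
\end{theorem}

The density, and the constants in $w_i\asymp2^{-jn}$, may depend on $\ve$. The sample points $(t_i,x_i)$ need not be distinct.

\begin{proof}
We use the splines for $m=8n+4r+8$. Let $L$ be large, and define the integer $\sigma$ by
\[
2^{-\sigma}\le\Omega(C_2L)<2^{1-\sigma}.
\]
Here $C_2\ge1$, depending only on $\M$ and $m$, is so large that the functions built in Steps 1--3 have width at most $C_2L-1$. For large $L$ we have $L\le2^\sigma$, $\sigma\ge j_0$ and $L\ge{\rm diam}\,\M$. Constants $C$ will not depend on $L$.

{\em Step 1: truncation.} For $j\ge0$, put
\[
\Phi_j=P+\int_{2^{-j}}^\infty\!\int_\M K_{t,x}\sq\,d\mu(x)\frac{dt}t .
\]
By (\ref{swav}), $\Phi_j1=1$ and $|\nabla_y^p\Phi_j(y,z)|\le C2^{j(n+p)}$ for $p\le m$. By (\ref{cald}), off the diagonal $\Phi_j$ equals minus the corresponding integral over $0<t<2^{-j}$. So, for $\rho=2^jd(y,z)\ge1$, the quantity $2^{-jn}|\Phi_j(y,z)|$ decays faster than any power of $\rho$. In the Gaussian case it is $O(e^{-c\rho^2})$.

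Let $\chi_j$ be the indicator function of the set $d(y,z)\le L2^{-j}$, and put $g(y)=\int(1-\chi_j)\Phi_j(y,z)\,d\mu(z)$. If $y,z$ lie in the same cell $Q$ of level $j$, put
\[
G_j(y,z)=\frac{g(y)+g(z)-g_Q}{\mu(Q)},
\]
where $g_Q$ is the mean of $g$ on $Q$. Otherwise put $G_j(y,z)=0$. Then $\Phi_j'=\chi_j\Phi_j+G_j$ is symmetric, has range $L2^{-j}$, and satisfies $\Phi_j'1=1$. Note that $\Phi_0'=\Phi_0$.

For $j\ge1$ and $t\in[2^{-j},2^{1-j})$, obtain $K'_{t,x}$ by restricting $K_{t,x}$ to $B(x,L2^{-j})$, and then adding a constant on $B(x,2^{-j})$ to make the integral zero. With our choice of $\Omega$, all the discarded tails are $O(\Omega(C_2L)^m)$ after normalization; this is where $\alpha$ has to be small. Thus
\begin{equation}\label{tails}
|\Phi_j'-\Phi_j|\le C2^{jn-\sigma m},\qquad|K'_{t,x}-K_{t,x}|\le C2^{jn-\sigma m}.
\end{equation}

{\em Step 2: sampling.} Let $Q$ be a cell of level $j\ge1$. The set $[2^{-j},2^{1-j})\times Q$ has measure $W_Q=\mu(Q)\log2$ with respect to $d\mu\,dt/t$. Choose $\nu$ points $(t_i,x_i)$ in it, and put $w_i=W_Q/\nu$, so that for all $k,l\in\Lambda_{j+\sigma}$,
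\begin{equation}\label{sample}
\Big|\sum_iw_i\gamma_k(K'_{t_i,x_i})\gamma_l(K'_{t_i,x_i})-\int_{2^{-j}}^{2^{1-j}}\!\!\int_Q\gamma_k(K'_{t,x})\gamma_l(K'_{t,x})\,d\mu(x)\frac{dt}t\Big|\le2^{jn-\sigma m}L^{-n}.
\end{equation}
This can be done with $\nu$ independent of $j$ and $Q$. Indeed, the integrands are $O(2^{2jn})$, and vanish except for $C(L2^\sigma)^{2n}$ pairs $(k,l)$. For independent random points, the expected sum of the squared errors is therefore at most $C(L2^\sigma)^{2n}2^{2jn}/\nu$.

Put $\varphi_i=S_{j+\sigma}K'_{t_i,x_i}$; it has integral zero. By Lemma \ref{quasi}(ii) and (\ref{tails}), $\|\varphi_i-K_{t_i,x_i}\|_{j,r}\le C2^{jn/2-\sigma(m-r)}$. Outside $B(x_i,C_2L2^{-j})$, $\varphi_i$ vanishes, while $K_{t_i,x_i}$ and its first $r$ derivatives decay at least like $\Omega^2$. Hence
\begin{equation}\label{close}
\|\varphi_i-K_{t_i,x_i}\|_{j,r}^{\Omega,x_i}\le C2^{jn/2-\sigma}.
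\end{equation}

{\em Step 3: a tame system.} For $j\ge1$, put
\[
E_j=S^{(2)}_{j+\sigma}\Phi'_j-S^{(2)}_{j+\sigma-1}\Phi'_{j-1}-\sum_{j_i=j}w_i\varphi_i\sq .
\]
Expand each of the three terms in the $\phi_k\otimes\phi_l$, $k,l\in\Lambda_{j+\sigma}$, using Lemma \ref{quasi}. The resulting coefficients $b_{kl}$ of $E_j$ are symmetric, and $\sum_lb_{kl}v_l=1-1-0=0$. They vanish for $d(x_k,x_l)>CL2^{-j}$.

The coefficients of the three terms are within $C2^{jn-\sigma m}$ of $\gamma_k\otimes\gamma_l$ applied to $\Phi_j$, $\Phi_{j-1}$ and $\Phi_j-\Phi_{j-1}$, respectively. For the first term this is (\ref{tails}). For the second we use, in addition, Lemma \ref{quasi}(iii). For the third we sum (\ref{sample}) over the $CL^n$ cells which contribute, and then use (\ref{tails}) together with
\[
\sup_y\int(|K_{t,x}(y)|+|K'_{t,x}(y)|)\,d\mu(x)\le C.
\]
So $|b_{kl}|\le C2^{jn-\sigma m}$.

Apply Lemma \ref{absorblem}, with $\delta=C2^{-\sigma m}$, $\beta=\sigma+1$, and the trivial rank bound $D=C2^{\sigma n}$. Since $L\le2^\sigma$, we get $\kappa\le C2^{\sigma(4n+4-m)}$, and a system $(h)$ of density at most $R_1=C2^{\sigma(3n+1)}$. Its members of level $j$ satisfy
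\begin{equation}\label{hsmall}
\sqrt{R_1}\;\|h\|_{j,r}\,/\,\Omega(C_2L)\le C2^{\sigma(4n+r+7/2-m/2)}\le C2^{-\sigma/2}.
\end{equation}
The kernel $S_\sigma^{(2)}\Phi_0-P$ is an integral of squares of elements of $V_\sigma$ having integral zero. So it is a finite sum $\sum g_a\sq$ of such squares, and we give the $g_a$ level $0$. Since $S^{(2)}_{j+\sigma}\Phi_j'\to I$, we obtain
\[
\sum_ag_a\sq+\sum_iw_i\varphi_i\sq+\sum h\sq=(1+\kappa)(I-P).
\]
Dividing all these functions by $\sqrt{1+\kappa}$ gives a tame system of order $m$. It does not affect (\ref{close}) or (\ref{hsmall}), apart from the constants.

{\em Step 4: conclusion.} Apply Theorem \ref{perturb} to this system. Use the profile $\rho\mapsto\min(\omega,\Omega)(\rho+1)$, and a tolerance which is very small in terms of $L$ and $\nu$. Consider the new members of level $j\ge1$ with centers in a cell $Q$ of that level. There are $\nu$ functions $\sqrt{w_i}\,\varphi_i'$, where the $\varphi_i'$ still satisfy (\ref{close}). There are also at most $R_2=CR_1$ others. Padding with zeros, we call them $h_1,\ldots,h_{R_2}$. By (\ref{hsmall}),
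\[
\sqrt{R_2}\,\|h_a\|^{\Omega,x}_{j,r}\le C2^{-\sigma/2}\qquad\mbox{for all }x\in Q .
\]
Replace these $\nu+R_2$ functions by the $2\nu R_2$ functions
\[
\sqrt{\frac{w_i}{2R_2}}\ \Big(\varphi_i'\pm\sqrt{\frac{R_2}{W_Q}}\;h_a\Big),
\]
centered at $x_i$. The cross terms cancel and $\sum_iw_i=W_Q$, so the sum of the squares is unchanged. The new system is therefore tight. It is also $\omega$-localized, and has finite density. The function in parentheses differs from $K_{t_i,x_i}$ by at most $C2^{jn/2-\sigma/2}$ in the norm $\|\cdot\|^{\Omega,x_i}_{j,r}$. Taking $L$ large completes the proof.
\end{proof}

\section{Two Obstructions}\label{obstr}

Both obstructions come from the following observation.

\begin{lemma}\label{jets}
Suppose that a tight system consists of $C^{2m}$ functions. Then there are a nonempty open set $U$, and finitely many functions $g_a$, each equal to $1$ or to a member of the system, whose $m$-jets form a basis of the space of all $m$-jets at every point of $U$.
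\end{lemma}
\begin{proof}
Choose a point at which the $m$-jets of $1$ and of the $\psi_i$ span a space of the largest dimension, and choose $g_a$ whose jets are a basis of that space. These jets remain independent on a coordinate neighborhood $U$. By maximality, they span the jets of $1$ and of all the $\psi_i$ at each point of $U$.

Suppose that they do not span all $m$-jets. After shrinking $U$, Cramer's rule gives a nonzero differential operator $X$ of order at most $m$, with $C^m$ coefficients, which annihilates the $g_a$ on $U$. It then annihilates $1$ and every $\psi_i$. For $\varphi\in C_c^\infty(U)$, the continuous function $X^*\varphi$ is orthogonal to $1$ and to every $\psi_i$. By tightness it is zero. So $X=0$, a contradiction.
\end{proof}

\begin{theorem}\label{nocompact}
If a tight system of density at most $R$ and width at most $L$ $(R,L\ge1)$ consists of $C^{2m}$ functions, then $\binom{m+n}{n}\le CRL^n$, where $C$ depends only on $\M$. In particular, no tight system of finite density and width consists of $C^\infty$ functions.
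\end{theorem}
\begin{proof}
Let $B_0$ be a ball of radius $\rho\le1$ in the set $U$ of Lemma \ref{jets}. Let $J$ be large, so that all the $g_a$ occur in $\Pi_J$. Choose $2L2^{-J}$-separated points $y_1,\ldots,y_Z\in B_0$, with $Z\ge c(\rho2^J/L)^n$. Consider the matrix
\[
\partial_y^\alpha\partial_z^{\alpha'}\Pi_J(y_b,y_{b'}),\qquad|\alpha|,|\alpha'|\le m,\quad1\le b,b'\le Z .
\]
It is block diagonal, since $\Pi_J$ has range $L2^{-J}$. The block at $y_b$ is a sum of squares of jets which span the whole jet space, so it is positive definite. The rank is thus $Z\binom{m+n}n$.

On the other hand, the rank is at most one more than the number of members of level at most $J$ whose supports meet $B_0$. Hence
\[
c(\rho2^J/L)^n\binom{m+n}n\le1+CR\sum_{j\le J}(\rho2^j+L)^n\le1+CR\rho^n2^{Jn}+CRL^n(J+1).
\]
Let $J\to\infty$.
\end{proof}

The order of growth in $m$ is correct. On the torus, Daubechies wavelets of class $C^{2m}$ have bounded density and width $O(m)$.

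\begin{theorem}\label{nobasis}
If $a>0$, no tight, $e^{-a\rho}$-localized system of finite density is orthonormal.
\end{theorem}
\begin{proof}
Suppose that there is such a system. Fix $m$, and let $B_0$ be a closed ball in the set $U$ of Lemma \ref{jets}.

We claim that members of arbitrarily large level have centers in $B_0$. If not, let $J$ be large. Choose $F$ with $\|F\|_2=1$, supported in the concentric ball of half the radius, and orthogonal to $1$ and to the finitely many members of level at most $J$. Then
\[
1=\sum_{j_i>J}|\langle F,\psi_i\rangle|^2\le C\sum_{j>J}2^{2jn}e^{-c2^j},
\]
which is false for large $J$.

Take such members $\psi_i$, with $j_i\to\infty$. In normal coordinates at $x_i$, put $f_i(z)=2^{-j_in/2}\psi_i(2^{-j_i}z)$. On each bounded set, $|f_i|+|\nabla f_i|\le Ce^{-a|z|}$ for large $i$. A subsequence therefore converges to a function $f^{(m)}$ on $\RR^n$, with $\|f^{(m)}\|_2=1$, whose decay and Lipschitz bounds do not depend on $m$.

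If $|\alpha|\le m$, some combination of the $g_a$, with bounded coefficients, equals $y^\alpha+O(|y|^{m+1})$ in these coordinates. For large $i$ it is orthogonal to $\psi_i$. Rescaling and passing to the limit, we get $\int z^\alpha f^{(m)}(z)\,dz=0$.

Now let $m\to\infty$ along a subsequence. We obtain an exponentially decaying function of norm one, all of whose moments vanish. Its Fourier transform is real-analytic and vanishes to infinite order at $0$, which is impossible.
\end{proof}

\section{Appendix: A Technical Lemma}\label{tech}

It remains to construct the orthonormal bases needed for Lemma \ref{absorblem}.

\begin{lemma}\label{haar}
Let ${\cal E}$ be a finite set. Consider a finite rooted tree whose nodes are labeled by subsets of ${\cal E}$, such that the root is ${\cal E}$, the leaves are single points, and every other node is the disjoint union of its children. Let $c\in\RR^{\cal E}$ be a unit vector. Then $\RR^{\cal E}$ has an orthonormal basis which consists of $c$ and, for each node $A$ with $b\ge1$ children, of $b-1$ vectors supported in $A$.
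\end{lemma}
\begin{proof}
Working up from the leaves, we choose for each node $A$ a unit vector $c_A$ supported in $A$. If $c|_A\ne0$, let $c_A$ be its normalization. Otherwise let $c_A$ be the coordinate vector, if $A$ is a leaf, or $c_{A'}$ for some child $A'$, if it is not.

If $A$ is not a leaf, then in either case $c_A$ lies in the span of the orthonormal vectors $c_{A'}$ of its children. Complete $c_A$ to an orthonormal basis of that span, and attach the $b-1$ new vectors to $A$. By induction, $c_A$ and the vectors attached to $A$ and to its descendants form an orthonormal basis of $\RR^A$. At the root, $c_{\cal E}=c$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{battle} G. Battle, Phase space localization theorem for ondelettes, J. Math. Phys. 30 (1989), 2195--2196.
\bibitem{deboor} C. de Boor, {\em A Practical Guide to Splines}, Springer, 1978.
\bibitem{bdk} M. Bownik, K. Dziedziul and A. Kamont, Parseval wavelet frames on Riemannian manifold, J. Geom. Anal. 32 (2022); arXiv:2011.13037.
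\bibitem{cly} S. Y. Cheng, P. Li and S.-T. Yau, On the upper estimate of the heat kernel of a complete Riemannian manifold, Amer. J. Math. 103 (1981), 1021--1063.
\bibitem{chs} C. K. Chui, W. He and J. St\"ockler, Nonstationary tight wavelet frames, I: Bounded intervals, Appl. Comput. Harmon. Anal. 17 (2004), 141--197.
\bibitem{cd} A. Cohen and N. Dyn, Nonstationary subdivision schemes and multiresolution analysis, SIAM J. Math. Anal. 27 (1996), 1745--1769.
\bibitem{cjs} R. R. Coifman, P. W. Jones and S. Semmes, Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves, J. Amer. Math. Soc. 2 (1989), 553--564.
\bibitem{ckp} T. Coulhon, G. Kerkyacharian and P. Petrushev, Heat kernel generated frames in the setting of Dirichlet spaces, J. Fourier Anal. Appl. 18 (2012), 995--1066.
\bibitem{daub} I. Daubechies, {\em Ten Lectures on Wavelets}, SIAM, 1992.
\bibitem{dl} I. Daubechies and J. C. Lagarias, Two-scale difference equations I, SIAM J. Math. Anal. 22 (1991), 1388--1410.
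\bibitem{dkkp} S. Dekel, G. Kerkyacharian, G. Kyriazis and P. Petrushev, Compactly supported frames for spaces of distributions associated with nonnegative self-adjoint operators, Studia Math. 225 (2014), 115--163.
\bibitem{dh} J. Dziuba\'nski and E. Hern\'andez, Band-limited wavelets with subexponential decay, Canad. Math. Bull. 41 (1998), 398--403.
\bibitem{gm1} D. Geller and A. Mayeli, Continuous wavelets on compact manifolds, Math. Z. 262 (2009), 895--927; arXiv:0811.4440.
\bibitem{gm2} D. Geller and A. Mayeli, Nearly tight frames and space-frequency analysis on compact manifolds, Math. Z. 263 (2009), 235--264.
\bibitem{gp} D. Geller and I. Z. Pesenson, Band-limited localized Parseval frames and Besov spaces on compact homogeneous manifolds, J. Geom. Anal. 21 (2011), 334--371.
\bibitem{hs} B. Han and Z. Shen, Compactly supported symmetric $C^\infty$ wavelets with spectral approximation order, SIAM J. Math. Anal. 40 (2008), 905--938.
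\bibitem{ipx} K. Ivanov, P. Petrushev and Y. Xu, Sub-exponentially localized kernels and frames induced by orthogonal expansions, Math. Z. 264 (2010), 361--397.
\bibitem{npw} F. J. Narcowich, P. Petrushev and J. D. Ward, Localized tight frames on spheres, SIAM J. Math. Anal. 38 (2006), 574--594.
\bibitem{rs} A. Ron and Z. Shen, Affine systems in $L_2(\RR^d)$: the analysis of the analysis operator, J. Funct. Anal. 148 (1997), 408--447.
\bibitem{wz} H.-N. Wu and X. Zhuang, Nearly tight framelet systems from nested Marcinkiewicz--Zygmund measures on compact Riemannian manifolds, arXiv:2608.20058 (2026).
\end{thebibliography}

\end{document}
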